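\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Stability of orthogonality preservers]{Stability of linear orthogonality preservers of Hilbert $C^*$-modules over general $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46L08, 46H40, 39B82, 46L05}

\begin{abstract}
We determine the $C^*$-algebras over which a module map that almost preserves orthogonality must be close to one that preserves it exactly. For a module map $\Phi$ between Hilbert $A$-modules, not assumed to be bounded, let $\delta(\Phi)$ be the supremum of $\|\la \Phi x,\Phi y\ra\|$ over orthogonal pairs in the unit ball. For countably generated domains, the best constant in the inequality
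$$
\dist(\Phi,\ \text{orthogonality preserving module maps})^2\ \le\ \kappa\,\delta(\Phi)
$$
is, up to universal factors, $\nu(A)+\log\ell(A)$. Here $\ell(A)$ is the least length of a composition series of $A$ whose quotients are algebras of compact operators, and $\nu(A)$ measures the failure of Urysohn's lemma in the spectrum of $A$. If either number is infinite, there is no stability at any rate. For arbitrary modules, stability holds exactly when $A$ is an algebra of compact operators. Over every other $C^*$-algebra there is a continuous path of Hilbert modules which are isomorphic as Banach modules but whose algebras of compact operators are pairwise non-isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

A linear map between complex Hilbert spaces that sends orthogonal vectors to orthogonal vectors is a scalar multiple of an isometry, and this rigidity survives small errors. For $0\le\varepsilon<1$, a map $\Phi$ is called \emph{$\varepsilon$-orthogonality preserving} if
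\begin{equation}\label{eq:eps}
\|\la\Phi x,\Phi y\ra\|\ \le\ \varepsilon\|\Phi x\|\|\Phi y\|\quad\text{whenever}\quad \la x,y\ra=0 .
\end{equation}
The work of Chmieli\'nski \cite{Ch} and Turn\v sek \cite{Tu} gives the following.
\begin{quotation}
{\it A linear $\varepsilon$-orthogonality preserving map $\Phi$ between Hilbert spaces is bounded, and its distance to the multiples of isometries is at most $\eta(\varepsilon)\|\Phi\|$, where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$.}
\end{quotation}

For Hilbert modules over a $C^*$-algebra $A$, the exact case $\varepsilon=0$ is understood in full generality. Answering a question of Frank, Leung, Ng and Wong \cite{LNW} proved that an orthogonality preserving module map $\Phi:E\to F$ satisfies $\la\Phi x,\Phi y\ra=u\la x,y\ra$ for a positive central multiplier $u$ of the ideal $I_E$ generated by the inner products of $E$ (see also \cite{FMP} for bounded maps). They deduced that a Hilbert module is determined by its module structure together with its orthogonality relation. Much less is known for $\varepsilon>0$. Ili\v sevi\'c and Turn\v sek \cite{IT} estimated $\la\Phi x,\Phi y\ra-\|\Phi\|^2\la x,y\ra$ when $\CK(H)\subseteq A\subseteq\mathcal B(H)$, and extended the quoted theorem to $A=\CK(H)$; see \cite{MZ} for further results over such algebras. This leaves the following problem.
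\begin{quotation}
Over which $C^*$-algebras is every approximately orthogonality preserving module map close to an orthogonality preserving one, and how close is it?
\end{quotation}

The aim of this article is to solve this problem, both for countably generated modules and for arbitrary ones. We write $\CO(E,F)$ for the set of orthogonality preserving module maps, and define the \emph{defect} of a module map $\Phi:E\to F$ by
$$
\delta(\Phi):=\sup\{\|\la\Phi x,\Phi y\ra\|:\ \la x,y\ra=0,\ \|x\|\le1,\ \|y\|\le1\}.
$$
We will see that \eqref{eq:eps} forces $\Phi$ to be bounded, so that it implies $\delta(\Phi)\le\varepsilon\|\Phi\|^2$. Let $\kappa(A)\in[0,\infty]$ be the least constant such that
$$
\dist(\Phi,\CO(E,F))^2\ \le\ \kappa(A)\,\delta(\Phi)
$$
for all module maps $\Phi:E\to F$ of finite non-zero defect with $E$ countably generated.

The answer involves two invariants. We say that a $C^*$-algebra is of \emph{compact type} if it is isomorphic to a $C^*$-algebra of compact operators. The \emph{length} $\ell(A)$ is the least $n$ for which there are closed ideals $0=I_0\subseteq\dots\subseteq I_n=A$ with every $I_k/I_{k-1}$ of compact type. Next, for a topological space $X$, let $\nu(X)$ be the least $N\ge1$ with the following property: whenever $U_0,\dots,U_N$ are open sets with $\overline{U_j}\subseteq U_{j+1}$ for $j<N$, some continuous function $X\to[0,1]$ equals $0$ on $U_0$ and $1$ outside $U_N$. Each of these numbers is $\infty$ if no such integer exists. With $\hat A$ the spectrum of $A$, we put
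$$
X_a:=\{\pi\in\hat A:\pi(a)\ne0\}\quad\text{and}\quad\nu(A):=\sup_{a\in A_+}\nu(X_a).
$$
Our main result (Theorem \ref{thm:main} and Corollary \ref{cor:qual}) reads as follows.
\begin{quotation}
{\it For every non-zero $C^*$-algebra $A$,
$$
\tfrac1{154}\big(\nu(A)+\log\ell(A)\big)\ \le\ \kappa(A)\ \le\ 90\big(\nu(A)+\log\ell(A)\big).
$$
If $\nu(A)$ or $\ell(A)$ is infinite, then for every $\varepsilon>0$ some countably generated Hilbert $A$-module has an $\varepsilon$-orthogonality preserving module automorphism, of norm at most $2$, whose distance to the orthogonality preserving module maps is at least $1/6$.}
\end{quotation}

The two invariants account for different things. If one only asks that $\la\Phi x,\Phi y\ra$ be close to $u\la x,y\ra$, then neither the length nor countable generation matters: Theorem \ref{thm:gram} gives an error of at most $5\nu(\widehat{I_E})\delta(\Phi)\|x\|\|y\|$, and the order of this constant is optimal. The case $\delta(\Phi)=0$ is the theorem of \cite{LNW}, of which we obtain a short independent proof. The length enters when one passes from inner products to maps. For instance, the inner product estimate holds with constant $5$ over every simple $C^*$-algebra and every von Neumann algebra, yet stability fails over all of these that are not of compact type. It also fails over $C[0,1]$.

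Without countable generation, even the isomorphism class of a module is unstable (Theorem \ref{thm:path} and Corollary \ref{cor:all}).
\begin{quotation}
{\it Stability holds for all Hilbert $A$-modules if and only if $A$ is of compact type. Over any other $A$ and for any $\varepsilon>0$, there are full Hilbert modules $E$ and $F$ and an $\varepsilon$-orthogonality preserving bijective module map $E\to F$ such that $\CK(E)$ and $\CK(F)$ are not isomorphic.}
\end{quotation}
Thus the theorem of Ili\v sevi\'c and Turn\v sek extends no further than to direct sums of the algebras they treated, and exact orthogonality is indispensable in the isomorphism theorem of \cite{LNW} over every remaining algebra.

We end this section with the earlier work behind the proofs. The invariant $\nu$ is modelled on Somerset's connecting order \cite{So}, which governs the distance from an element of a unital $C^*$-algebra to the centre. The invariant $\ell$ is tied to the question of Akemann and Pedersen whether every quasi-multiplier is the sum of a left and a right multiplier. Brown \cite{Br} gave a separable counterexample, and showed that the map $T\mapsto T^*T$ on left multipliers need not be open. This is a first instance of the instability studied here, and is related to an example of Johnson \cite{Jo}. Lin \cite{Lin} characterised the stable algebras for which the decomposition exists, by a finiteness condition of the kind measured by $\ell$. Lemma \ref{lem:split} is a quantitative form of the positive result, and what we need from it is its logarithmic bound.

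Brown also proved that countably generated Hilbert modules which are isomorphic as Banach modules are isomorphic as Hilbert modules. Particular non-separable counterexamples are due to him and to Choi and Christensen \cite{CC}, whereas ours exist over every algebra not of compact type. The use of almost disjoint sequences to build exotic modules goes back to Li's work on frames \cite{Li}; the frame problem has since been settled in \cite{AH}. The device we use to tell our modules apart is adapted from the $\Gamma$-invariant of almost free groups \cite{EM}.

\section{Notation and Preliminaries}

Throughout, $A$ is a non-zero $C^*$-algebra, and $E$ and $F$ are right Hilbert $A$-modules. A \emph{module map} is linear over $\mathbb C$ and over $A$, and is not assumed to be bounded. Two Hilbert modules are \emph{isomorphic} if some bijective module map between them preserves inner products. We refer to \cite{La,Ped} for standard facts.

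For an irreducible representation $\pi$ of $A$ on $H_\pi$, let $E_\pi$ be the Hilbert space $E\otimes_\pi H_\pi$. Each $x\in E$ defines an operator $x_\pi:H_\pi\to E_\pi$ by $\zeta\mapsto x\otimes\zeta$. A bounded module map $\Phi:E\to F$ induces operators $\Phi_\pi:E_\pi\to F_\pi$, and with $G_\pi:=\Phi_\pi^*\Phi_\pi$ one has
\begin{equation}\label{eq:local}
\|\Phi\|=\sup_\pi\|\Phi_\pi\|,\qquad \pi(\la\Phi x,\Phi y\ra)=x_\pi^*G_\pi y_\pi .
\end{equation}
The open set $X_E:=\{\pi\in\hat A:E_\pi\ne0\}$ is the spectrum of $I_E$. By the Dauns--Hofmann theorem, the centre $Z(M(I_E))$ is $C_b(X_E)$. An element $u$ of it acts on $E$ by $x\mapsto xu$, and on $E_\pi$ as the scalar $u(\pi)$. If $E$ is generated by contractions $x_1,x_2,\dots$, then $X_E=X_a$ for $a=\sum2^{-n}\la x_n,x_n\ra$. Each $X_a$ is $\sigma$-compact.

An algebra of compact type is a $c_0$-sum of algebras $\CK(H_i)$. A Hilbert module over it is a $c_0$-sum of spaces $\CK(H_i,L_i)$, and the bounded module maps are the bounded families of operators between the Hilbert spaces $L_i$ (see \cite{BG}). Hence $\ell(\CK(E))\le\ell(A)$ for every $A$ and $E$, as one sees from the ideals $\CK(EI_k)$. Intersecting a composition series with a $C^*$-subalgebra $B$ shows that $\ell(B)\le\ell(A)$ as well.

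For a $C^*$-algebra $B$, the left, right and quasi-multipliers are the elements $T\in B^{**}$ with $TB\subseteq B$, $BT\subseteq B$ and $BTB\subseteq B$ respectively. They form spaces $LM(B)$, $RM(B)$ and $QM(B)$, with $M(B)=LM(B)\cap RM(B)$. These spaces may be computed isometrically in any faithful non-degenerate representation. We use the following theorem of Brown \cite[Theorem 4.13]{Br}: \emph{if $B$ is $\sigma$-unital, every left multiplier of a quotient of $B$ lifts to a left multiplier of $B$ of the same norm.}

A $\sigma$-unital $B$ has a \emph{partition of unity}, that is, a sequence $f_j\in B_+$ with $\sum f_j^2=1$ strictly. If $(y_j)$ is a bounded sequence in $QM(B)$, then $\sum f_jy_jf_j$ converges strictly in $M(B)$, because
$$
\Big\|\sum_{j=n}^{n'} f_jy_jf_jb\Big\|\le\sup_j\|y_j\|\,\Big\|\sum_{j=n}^{n'} b^*f_j^2b\Big\|^{1/2}\qquad(b\in B),
$$
and similarly on the other side. Finally, an infinite-dimensional $C^*$-algebra contains a self-adjoint element with infinite spectrum, and hence a sequence of mutually orthogonal positive elements of norm one.

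\begin{lemma}\label{lem:auto}
Let $\Phi:E\to F$ be a module map. Suppose that there are $c\ge0$ and $0\le\varepsilon<1$ such that
$$
\|\la\Phi x,\Phi y\ra\|\le c\|x\|\|y\|+\varepsilon\|\Phi x\|\|\Phi y\|\quad\text{whenever }\la x,y\ra=0 .
$$
Then $\Phi$ is bounded.
\end{lemma}
\begin{proof}
Assume first that $A=\mathbb C$, and let $x,y$ be unit vectors. After multiplying $y$ by a scalar of modulus one, $x+y$ is orthogonal to $x-y$. The real part of $\la\Phi(x+y),\Phi(x-y)\ra$ is $\|\Phi x\|^2-\|\Phi y\|^2$, so the parallelogram law gives
\begin{equation}\label{eq:hilbert}
\big|\|\Phi x\|^2-\|\Phi y\|^2\big|\le2c+\varepsilon\big(\|\Phi x\|^2+\|\Phi y\|^2\big).
\end{equation}
Fixing $y$, we see that $\Phi$ is bounded.

In general, let $\mathfrak S$ be the set of limits of sequences $\Phi x_n$ with $x_n\to0$. It is a closed submodule of $F$; put $J:=I_{\mathfrak S}$. If $0\ne a\in J$, then $\mathfrak Sa\ne0$, and so the map $x\mapsto\Phi(xa)=\Phi(x)a$ is unbounded.

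Suppose that $J$ is infinite-dimensional. Take mutually orthogonal $a_n\in J_+$ of norm one, and $x_n\in E$ with $\|x_n\|\le2^{-n}$ and $\|\Phi(x_na_n^2)\|\ge n$. For $x:=\sum x_na_n$ we get $\|\Phi x\|\ge\|\Phi(xa_n)\|\ge n$ for all $n$, which is absurd. Suppose next that $J$ is finite-dimensional and non-zero. It then contains a projection $p\ne0$ with $pAp=\mathbb Cp$. Since $Ep$ and $Fp$ are Hilbert spaces, the first case shows that $x\mapsto\Phi(xp)$ is bounded, again a contradiction. Thus $\mathfrak S=0$, and the closed graph theorem applies.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\Phi:E\to F$ be a bounded module map. For $\pi\in X_E$, let $m(\pi)$ and $M(\pi)$ be the least and the greatest point of the spectrum of $G_\pi$.

\smnoind (a) $\delta(\Phi)=\frac12\sup_{\pi\in X_E}\big(M(\pi)-m(\pi)\big)$.

\smnoind (b) $M$ is lower semicontinuous and $m$ is upper semicontinuous.

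\smnoind (c) For $u\in C_b(X_E)$,
$$
\sup_{\|x\|,\|y\|\le1}\|\la\Phi x,\Phi y\ra-u\la x,y\ra\|=\sup_{\pi\in X_E}\|G_\pi-u(\pi)\|.
$$
\end{lemma}
\begin{proof}
Fix $\pi\in X_E$ and a unit vector $\zeta\in H_\pi$. The linking algebra $\CK(E\oplus A)$ acts irreducibly on $E_\pi\oplus H_\pi$. By Kadison's transitivity theorem \cite[2.7.5]{Ped}, every unit vector of $E_\pi$ is of the form $x_\pi\zeta$ with $\|x\|\le1$. Together with \eqref{eq:local}, this proves (c). It also gives, for $c:=\|\Phi\|^2$,
$$
M(\pi)=\sup_{\|x\|\le1}\|\pi(\la\Phi x,\Phi x\ra)\|,\qquad c-m(\pi)=\sup_{\|x\|\le1}\|\pi(c\la x,x\ra-\la\Phi x,\Phi x\ra)\|.
$$
Since $\pi\mapsto\|\pi(a)\|$ is lower semicontinuous for each $a\in A$, we obtain (b).

Let $\xi=x_\pi\zeta$ and $\eta=y_\pi\zeta$ be orthonormal, with $x,y$ in the unit ball. By transitivity again, some self-adjoint contraction $b\in\CK(E)$ satisfies $b_\pi\xi=\xi$ and $b_\pi\eta=-\eta$. The vectors $b_+x$ and $b_-y$ are orthogonal, lie in the unit ball, and still represent $\xi$ and $\eta$. Hence $|\la\Phi_\pi\xi,\Phi_\pi\eta\ra|\le\delta(\Phi)$, and \eqref{eq:hilbert} yields $M(\pi)-m(\pi)\le2\delta(\Phi)$. Conversely, if $\la x,y\ra=0$, then $x_\pi^*y_\pi=0$, so we may subtract $\frac12(M(\pi)+m(\pi))$ from $G_\pi$ in \eqref{eq:local}. This completes the proof of (a).
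\end{proof}

In the next lemma, $s$ and $s'$ denote finite sequences of positive integers, and $|s|$ is the number of terms of $s$.

\begin{lemma}\label{lem:tree}
If $\ell(A)>n$, there are positive elements $h_s\in A$ of norm one, indexed by the sequences with $|s|\le n$, such that $h_sh_{s'}=h_{s'}$ when $s'$ properly extends $s$, and $h_sh_{s'}=0$ when $|s|=|s'|$ and $s\ne s'$.
\end{lemma}
\begin{proof}
Put $I_0:=0$, and let $I_k/I_{k-1}$ be the closed ideal of $A/I_{k-1}$ generated by the non-zero projections $p$ with $p(A/I_{k-1})p=\mathbb Cp$. This ideal is of compact type, so $I_n\ne A$. We show by induction on $k$ that for $b\in A_+\setminus I_k$, the algebra $\overline{bAb}$ contains such a family indexed by $|s|\le k$. For $k=0$, take $b/\|b\|$.

Let $k\ge1$. Choose $\eta>0$ with $c:=(b-\eta)_+\notin I_k$, and put $h_\emptyset:=\min(b/\eta,1)$. This element acts as a unit on $\overline{cAc}$. The image of $\overline{cAc}$ in $A/I_{k-1}$ is hereditary. It is infinite-dimensional, since otherwise $c\in I_k$. Take a self-adjoint $d\in\overline{cAc}$ whose image has infinite spectrum. Functional calculus applied to $d$ gives mutually orthogonal positive elements $b_1,b_2,\dots$ of $\overline{cAc}$ outside $I_{k-1}$. The induction hypothesis for $b_j$ supplies the $h_s$ with first index $j$.
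\end{proof}

\section{The main results}

We begin with the inner products. By Lemma \ref{lem:local}, a map of small defect is almost a multiple of an isometry in each irreducible representation, and it remains to choose the multiples continuously.

\begin{theorem}\label{thm:gram}
Let $\Phi:E\to F$ be a module map with $\delta(\Phi)<\infty$. Then $\Phi$ is bounded.

\smnoind (a) If $\delta(\Phi)=0$, there is $u\in Z(M(I_E))_+$ with $\la\Phi x,\Phi y\ra=u\la x,y\ra$ for all $x,y\in E$.

\smnoind (b) If $\nu(X_E)<\infty$, there is $u\in Z(M(I_E))_+$ such that
$$
\|\la\Phi x,\Phi y\ra-u\la x,y\ra\|\ \le\ 5\,\nu(X_E)\,\delta(\Phi)\,\|x\|\|y\|\qquad(x,y\in E).
$$
\end{theorem}
\begin{proof}
Boundedness follows from Lemma \ref{lem:auto}. Put $\delta:=\delta(\Phi)$. If $\delta=0$, then $u:=m=M$ is continuous by Lemma \ref{lem:local}, which gives (a).

Let $\delta>0$ and $N:=\nu(X_E)<\infty$. The sets $U(t):=\{m<t\}$ are open, and
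$$
\overline{U(t)}\ \subseteq\ \{M\le t+2\delta\}\ \subseteq\ U(t+3\delta).
$$
Put $d:=3N\delta$. For each $j\ge0$, the definition of $N$ provides a continuous $g_j:X_E\to[0,1]$ which is $0$ on $U(jd)$ and $1$ outside $U((j+1)d)$. As $m$ is bounded, only finitely many $g_j$ are non-zero. Set $u:=d\sum_jg_j$. If $jd\le m(\pi)<(j+1)d$, then $g_i(\pi)=1$ for $i<j$ and $g_i(\pi)=0$ for $i>j$. Thus $|u-m|\le d$, and $\|G_\pi-u(\pi)\|\le d+2\delta\le5N\delta$. Now apply Lemma \ref{lem:local}(c).
\end{proof}

Suppose that $\Psi\in\CO(E,F)$ is bijective, and let $u$ be given by part (a). Then $u$ is invertible, since $\Psi$ is bounded below. Consequently $x\mapsto\Psi(xu^{-1/2})$ is an isomorphism of Hilbert modules, and $\Psi$ has the adjoint $y\mapsto\Psi^{-1}(y)u$. Both facts are in \cite{LNW}.

For an adjointable map, one would now correct $\Phi$ by polar decomposition. A bounded module map, however, is only a left multiplier, and we must first move it to an adjointable one. The next lemma bounds the cost of doing so. Its proof halves the composition series and glues the two halves with a multiplier, constructed as in Kasparov's technical theorem.

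\begin{lemma}\label{lem:split}
Let $B$ be a $\sigma$-unital $C^*$-algebra with $\ell(B)\le2^g$, where $g\ge0$ is an integer. For every $k\in QM(B)$, there is $L\in LM(B)$ with $\|L\|\le g\|k\|$ and $k-L\in RM(B)$.
\end{lemma}
\begin{proof}
Let $e\in B$ be strictly positive, and put $B_0:=C^*(e,eke)$. Then $k\in QM(B_0)$ and $\ell(B_0)\le\ell(B)$. Since $B_0$ contains an approximate unit of $B$, its left and right multipliers are also left and right multipliers of $B$. So we may assume that $B$ is separable.

We use induction on $g$. If $g=0$, then $M(B)=B^{**}$, and $L=0$ will do. Let $g\ge1$, and choose a closed ideal $I$ such that $I$ and $B/I$ both have length at most $2^{g-1}$. Let $z\in B^{**}$ be the central projection with $I^{**}=zB^{**}$, and identify $(B/I)^{**}$ with $(1-z)B^{**}$. The induction hypothesis, together with Brown's lifting theorem, gives $L_1\in LM(I)$ and $L_2\in LM(B)$, both of norm at most $(g-1)\|k\|$, such that
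$$
I(k-L_1)\subseteq I\qquad\text{and}\qquad(1-z)(k-L_2)\in RM(B/I).
$$

For $b\in B$, choose $c_b\in B$ with $b(k-L_2)-c_b\in zB^{**}$. List as $w_1,w_2,\dots$ the elements
$$
b(k-L_2)-c_b,\qquad xk,\qquad xk^*,
$$
where $b$ and $x$ run through countable dense subsets of $B$ and $I$ respectively. Each of them satisfies $w_iB\subseteq B\cap zB^{**}=I$. Take a partition of unity $(f_j)$ of $B$, and positive contractions $u_j\in I$ with $\|w_if_j(1-u_j)\|\le2^{-j}$ for $i\le j$. Define
$$
p:=\sum_jf_j(1-u_j)f_j\ \in\ M(B).
$$
Then $0\le p\le1$. Since $1-p=\sum f_ju_jf_j$, both $(1-p)B$ and $B(1-p)$ lie in $I$. The series for $w_ip$ converges in norm, so $w_ip\in I$. By density,
\begin{equation}\label{eq:p}
B(k-L_2)p\subseteq B,\qquad Ikp\subseteq I,\qquad pkI\subseteq I .
\end{equation}

Now put
$$
L:=pL_2p+(1-p)L_1(1-p)+pk(1-p).
$$
By \eqref{eq:p} and $(1-p)B\subseteq I$, each summand is a left multiplier of $B$. Likewise, each summand of
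$$
k-L=p(k-L_2)p+(1-p)(k-L_1)(1-p)+(1-p)kp
$$
is a right multiplier. Finally, the row $(p,\ 1-p)$ is a contraction, so the first two summands of $L$ together have norm at most $(g-1)\|k\|$. Hence $\|L\|\le g\|k\|$.
\end{proof}

We turn to the obstructions. Part (a) below also shows that the constant in Theorem \ref{thm:gram}(b) has the correct order.

\begin{lemma}\label{lem:lower}
(a) Let $X\subseteq\hat A$ be open, with $\nu(X)>N\ge1$. There are a Hilbert $A$-module $E$ with $X_E=X$ and a module automorphism $\Phi$ of $E$ such that
$$
\|\Phi^{\pm1}\|\le2,\qquad\delta(\Phi)\le2/N,\qquad\dist(\Phi,\CO(E,E))\ge1/2,
$$
and $\sup_\pi\|G_\pi-u(\pi)\|\ge3/2$ for all $u\in C_b(X)_+$. If $X=X_a$, then $E$ can be chosen countably generated.

\smnoind (b) Let $r$ be an integer with $2\le r\le\ell(A)$. There are a countably generated Hilbert $A$-module $E$ and a module automorphism $\Phi$ of $E$ such that
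$$
\|\Phi^{\pm1}\|\le2,\qquad\delta(\Phi)\le4/\log r,\qquad\dist(\Phi,\CO(E,E))\ge1/6 .
$$
\end{lemma}
\begin{proof}
(a) Choose open sets $U_0,\dots,U_N$ in $X$ with $\overline{U_j}\subseteq U_{j+1}$, such that no continuous function on $X$ is $0$ on $U_0$ and $1$ outside $U_N$. With $U_{-1}:=\emptyset$ and $U_{N+1}:=X$, put
$$
V_j:=U_{j+1}\setminus\overline{U_{j-1}}\qquad(0\le j\le N).
$$
These open sets cover $X$, and $V_i\cap V_j=\emptyset$ if $|i-j|\ge2$. Only $V_0$ meets $U_0$, and only $V_N$ meets $X\setminus U_N$.

Let $E_j$ be the ideal with spectrum $V_j$. If $X=X_a$, use $\sigma$-compactness to find positive elements $b_j$ of these ideals with $\bigcup_jX_{b_j}=X$, and take $E_j:=\overline{b_jA}$ instead. Let $\Phi$ act on $E:=\bigoplus_jE_j$ by the scalar $1+j/N$ on $E_j$. Then $M-m\le4/N$, so $\delta(\Phi)\le2/N$. Moreover, $\Phi_\pi=1$ on $U_0$ and $\Phi_\pi=2$ outside $U_N$.

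Let $\Psi\in\CO(E,E)$, with $u$ as in Theorem \ref{thm:gram}(a). Then $|u^{1/2}-1|\le\|\Phi-\Psi\|$ on $U_0$, and $|u^{1/2}-2|\le\|\Phi-\Psi\|$ outside $U_N$. If $\|\Phi-\Psi\|<1/2$, a continuous function of $u$ would be $0$ on $U_0$ and $1$ outside $U_N$, a contradiction. The same argument with the values $1$ and $4$ gives the bound $3/2$.

\smnoind (b) Take $(h_s)_{|s|\le r-1}$ from Lemma \ref{lem:tree}, and let $R_l$ be the closed right ideal generated by the $h_s$ with $|s|=l$. Then $R_0\supseteq\dots\supseteq R_{r-1}$. Every upper triangular matrix $T\in M_r(\mathbb C)$ therefore acts as a bounded module map $\Phi_T$ on
$$
E:=R_0\oplus\dots\oplus R_{r-1}\ \subseteq\ A^r.
$$
Let $\mathcal D$ be the space of diagonal matrices. We claim that
\begin{equation}\label{eq:diag}
\|\Phi_T-S\|\ \ge\ \dist(T,\mathcal D)\quad\text{for every adjointable }S:E\to E .
\end{equation}

Write $S_{jl}:R_l\to R_j$ for the entries of $S$, and fix $\eta>0$. We choose successive extensions $s_0=\emptyset,s_1,\dots,s_{r-1}$ with $|s_l|=l$. Suppose that $s_l$ has been chosen, and write $(s_l,i)$ for its extension by the integer $i$. For every $y\in R_{l+1}$, we have $\|h_{(s_l,i)}y\|\to0$ as $i\to\infty$, since this is clear for finite combinations of the generators. So we can choose $s_{l+1}$ with
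$$
\|h_{s_{l+1}}S_{jl}(h_{s_l})\|<\eta\quad\text{and}\quad\|h_{s_{l+1}}(S^*)_{jl}(h_{s_l})\|<\eta\qquad(j>l).
$$
Put $h:=h_{s_{r-1}}$, which lies in every $R_l$. For $j>l$, we have $h=h_{s_l}h$, and $\|hy\|\le\|h_{s_{l+1}}y\|$ for all $y\in A$. Hence
$$
\|\la h,S_{jl}h\ra\|=\|hS_{jl}(h_{s_l})h\|<\eta .
$$
The same estimate for $S^*$ gives $\|\la h,S_{lj}h\ra\|<\eta$.

Let $\varphi$ be a state with $\varphi(h^2)=1$. For a bounded module map $Q:E\to E$, let $\Theta(Q)$ be the matrix with entries $\varphi(\la h,Q_{jl}h\ra)$. Testing on the vectors $(\alpha_0h,\dots,\alpha_{r-1}h)$ with $\alpha\in\mathbb C^r$ shows that $\Theta$ is contractive. Also, $\Theta(\Phi_T)=T$, and $\Theta(S)$ is within $r\eta$ of $\mathcal D$. Letting $\eta\to0$ proves \eqref{eq:diag}.

Next, let $Z\in M_r(\mathbb C)$ have entries $Z_{lj}=\sqrt{-1}/(j-l)$ for $j>l$, and $0$ elsewhere. Hilbert's inequality gives $\|Z+Z^*\|\le3.15$. Testing on the constant vector gives
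$$
\|Z\|\ \ge\ \frac1r\sum_{d=1}^{r-1}\frac{r-d}{d}\ =\ \sum_{d=2}^r\frac1d\ \ge\ \log\frac{r+1}2\ \ge\ \frac12\log r .
$$
Put $Y:=Z/(2\|Z\|)$, $T:=e^Y$ and $\Phi:=\Phi_T$. Then $\beta:=\|Y+Y^*\|$ is at most $\min(1,\,3.15/\log r)$, and $\|T^{\pm1}\|\le e^{\beta/2}<2$. Thus $\Phi$ is an automorphism with $\|\Phi^{\pm1}\|<2$. As $e^{-\beta}\le T^*T\le e^\beta$,
$$
\delta(\Phi)\le\sinh\beta\le1.18\,\beta\le4/\log r .
$$
On the other hand, $\|T-1\|\ge\frac12-(e^{1/2}-\frac32)>\frac13$. The diagonal of $T$ is $1$, so $\dist(T,\mathcal D)>\frac16$. An element of $\CO(E,E)$ within $1/6$ of $\Phi$ would be bijective, hence adjointable, in contradiction with \eqref{eq:diag}.
\end{proof}

\begin{theorem}\label{thm:main}
For every non-zero $C^*$-algebra $A$,
$$
\tfrac1{154}\big(\nu(A)+\log\ell(A)\big)\ \le\ \kappa(A)\ \le\ 90\big(\nu(A)+\log\ell(A)\big).
$$
\end{theorem}
\begin{proof}
We first prove the upper bound, and may assume that its right-hand side is finite. Let $E$ be countably generated, and let $\Phi:E\to F$ have defect $\delta\in(0,\infty)$. Put
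$$
g:=\lceil\log_2\ell(A)\rceil,\qquad\tau:=5(\nu(A)+g)\delta .
$$
Since $g\le2\log\ell(A)$, it suffices to find $\Psi\in\CO(E,F)$ with $\|\Phi-\Psi\|\le3\tau^{1/2}$.

By Theorem \ref{thm:gram} and Lemma \ref{lem:local}(c), there is $u\in C_b(X_E)_+$ with $\|G_\pi-u(\pi)\|\le\tau$ for all $\pi\in X_E$. Put
$$
v:=\big(u^{1/2}-(2\tau)^{1/2}\big)_+\qquad\text{and}\qquad E':=\overline{Ev}.
$$
The module $E'$ is countably generated. We have $E'_\pi=E_\pi$ if $u(\pi)>2\tau$, and $E'_\pi=0$ otherwise. In the first case $G_\pi\ge\tau$, so $\la\Phi x,\Phi x\ra\ge\tau\la x,x\ra$ on $E'$. Therefore $F':=\Phi(E')$ is a closed, countably generated submodule of $F$. The restriction $T:E'\to F'$ of $\Phi$ is invertible, with $\|T^{-1}\|\le\tau^{-1/2}$.

The algebra $B:=\CK(E'\oplus F')$ is $\sigma$-unital, and $\ell(B)\le2^g$. Represent it on $\bigoplus_\pi(E'\oplus F')_\pi$. Regarded as off-diagonal corners, $T$ and $T^{-1}$ are left multipliers of $B$. Let $(f_j)$ be a partition of unity of $\CK(E')$, and put
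$$
G_0:=\sum_jf_jT^*Tf_j\ \in\ M(\CK(E')).
$$
On $E'_\pi$, both $G_0$ and $T^*T$ lie between $m(\pi)$ and $M(\pi)$. Hence $\|T^*T-G_0\|\le2\delta$. As $(T^{-1})^*G_0$ is a right multiplier, the operator
$$
k:=T-(T^{-1})^*G_0=(T^{-1})^*(T^*T-G_0)
$$
is a quasi-multiplier of $B$, of norm at most $2\delta\tau^{-1/2}$. Lemma \ref{lem:split} gives $L\in LM(B)$ with $k-L\in RM(B)$ and
$$
\|L\|\le2g\delta\tau^{-1/2}\le\tfrac25\tau^{1/2}.
$$
Compressing by the projections onto $E'$ and $F'$, we may assume that $L$ lies in the same corner as $T$. Then
$$
S:=T-L=(k-L)+(T^{-1})^*G_0
$$
is both a left and a right multiplier. In other words, $S$ is an adjointable map from $E'$ to $F'$.

Let $u(\pi)>2\tau$, and let $\xi\in E_\pi$ be a unit vector. Then $\|T_\pi\xi\|\ge\tau^{1/2}$, and
$$
\big|\|T_\pi\xi\|-u(\pi)^{1/2}\big|\le\frac{\tau}{\|T_\pi\xi\|+u(\pi)^{1/2}}\le\tfrac12\tau^{1/2}.
$$
It follows that $|S|\ge\frac35\tau^{1/2}$, and that $\||S|_\pi-u(\pi)^{1/2}\|\le\frac9{10}\tau^{1/2}$. So $U:=S|S|^{-1}$ preserves inner products. Define
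$$
\Psi(x):=U(xv)\qquad(x\in E).
$$
Then $\la\Psi x,\Psi y\ra=v^2\la x,y\ra$, and so $\Psi\in\CO(E,F)$. If $u(\pi)>2\tau$, then
$$
\|\Phi_\pi-\Psi_\pi\|\le\|L\|+\||S|_\pi-v(\pi)\|\le\big(\tfrac25+\tfrac9{10}+\sqrt2\big)\tau^{1/2}<3\tau^{1/2}.
$$
For the other $\pi\in X_E$, we have $\Psi_\pi=0$ and $\|\Phi_\pi\|\le(3\tau)^{1/2}$. By \eqref{eq:local}, $\|\Phi-\Psi\|\le3\tau^{1/2}$, as required.

For the lower bound, take $0\ne a\in A_+$, and let $\Phi$ be the projection of $\overline{aA}\oplus\overline{aA}$ onto its first summand. Then $\delta(\Phi)=1/2$. Each $\Phi_\pi$ with $\pi\in X_a$ is at distance at least $1/2$ from the multiples of isometries, so $\kappa(A)\ge1/2$. Lemma \ref{lem:lower}(a) gives $\kappa(A)\ge(\nu(A)-1)/8$, and these two bounds imply $\nu(A)\le10\kappa(A)$. Lemma \ref{lem:lower}(b) gives $\log\ell(A)\le144\kappa(A)$. Adding the last two inequalities finishes the proof.
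\end{proof}

Let us say that \emph{stability holds} for a class of Hilbert $A$-modules if for every $\eta>0$ there is $\varepsilon\in(0,1)$ with the following property: each $\varepsilon$-orthogonality preserving module map $\Phi:E\to F$ with $E$ in the class satisfies $\dist(\Phi,\CO(E,F))\le\eta\|\Phi\|$. Such maps are bounded by Lemma \ref{lem:auto}.

\begin{corollary}\label{cor:qual}
Stability holds for the countably generated Hilbert $A$-modules if and only if both $\nu(A)$ and $\ell(A)$ are finite. In this case, every $\varepsilon$-orthogonality preserving module map $\Phi:E\to F$ with $E$ countably generated satisfies
$$
\dist(\Phi,\CO(E,F))\ \le\ \big(90(\nu(A)+\log\ell(A))\,\varepsilon\big)^{1/2}\,\|\Phi\| .
$$
\end{corollary}
\begin{proof}
The estimate follows from Theorem \ref{thm:main} and $\delta(\Phi)\le\varepsilon\|\Phi\|^2$. If $\nu(A)$ or $\ell(A)$ is infinite, Lemma \ref{lem:lower} gives automorphisms $\Phi$ of arbitrarily small defect, with $\|\Phi^{\pm1}\|\le2$ and $\dist(\Phi,\CO(E,E))\ge1/6$. They satisfy \eqref{eq:eps} with $\varepsilon=4\delta(\Phi)$.
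\end{proof}

\begin{example}
(a) Let $A=C_0(\Omega)$. Each $X_a$ is normal, so $\nu(A)=1$. The length $\ell(A)$ is the least $n$ for which the $n$-th derived set of $\Omega$ is empty. Thus $\kappa(C[0,1])=\infty$, while for the ordinal intervals $[0,\omega^n]$ the constant $\kappa(C[0,\omega^n])$ is comparable to $1+\log(n+1)$.

\smnoind (b) If $A$ is prime or is a von Neumann algebra, the closure of each open subset of $\hat A$ is open. Hence $\nu(X)=1$ for every open $X\subseteq\hat A$, and Theorem \ref{thm:gram}(b) holds with constant $5$ for all modules. However, $\ell(A)=\infty$ if $A$ is simple and not of compact type. The same is true of infinite-dimensional von Neumann algebras, since they contain a copy of $C[0,1]$.

\smnoind (c) Finite length does not suffice for stability, as a familiar type of algebra shows (cf.\ \cite{So}). Let $A_N$ consist of the $N$-tuples of sequences in $M_2(\mathbb C)$ whose $j$-th sequence converges to $\operatorname{diag}(\chi_{j-1},\chi_j)$, for some scalars $\chi_0,\dots,\chi_N$. Every continuous function on $\hat A_N$ takes a single value on the characters $\chi_j$. For $j<N$, let $U_j$ consist of $\chi_0,\dots,\chi_j$ and the evaluations at the terms of the first $j+1$ sequences. Then $U_j$ is open and $\overline{U_j}=U_j\cup\{\chi_{j+1}\}$, which shows that $\nu(A_N)\ge N$. The $c_0$-sum $A$ of the $A_N$ therefore has $\ell(A)=2$ and $\nu(A)=\infty$.
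\end{example}

\section{Passing to arbitrary modules and their compact operators}

We now drop countable generation. In this setting, one non-trivial step in a composition series already destroys stability, and the failure can be read off from the algebra $\CK(E)$ alone.

\begin{theorem}\label{thm:path}
Suppose that $A$ is not of compact type. There are full Hilbert $A$-modules $E^t$ $(t>0)$ with the following properties.

\smnoind (a) For all $s,t>0$, there is a bijective module map $\Phi:E^t\to E^s$ with
$$
\min(1,s/t)^2\la x,x\ra\le\la\Phi x,\Phi x\ra\le\max(1,s/t)^2\la x,x\ra\qquad(x\in E^t).
$$

\smnoind (b) The algebras $\CK(E^t)$ have faithful representations on one Hilbert space in which $\CK(E^s)=D\,\CK(E^t)D$, for a positive invertible operator $D$ with $\|D-1\|=|s/t-1|$.

\smnoind (c) If $s\ne t$, the $C^*$-algebras $\CK(E^s)$ and $\CK(E^t)$ are not isomorphic.
\end{theorem}
\begin{proof}
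By Lemma \ref{lem:tree}, there are positive norm-one elements $e,h_1,h_2,\dots$ of $A$ with $eh_n=h_n$ and with the $h_n$ mutually orthogonal. Let $A$ act faithfully and non-degenerately on $H$, and put $q_N:=\sum_{n>N}h_n$ (a strong sum). Then $q_N^2\le q_0^2\le e^2$.

Fix an uncountable regular cardinal $\mu$ greater than the density character of $A$, and let $\Lambda$ be the set of ordinals below $\mu$ of cofinality $\omega$. For each $\beta\in\Lambda$, choose ordinals $\beta(1)<\beta(2)<\cdots$ with supremum $\beta$. Let $\mathcal H$ be the direct sum of three copies of $H$ for each $\alpha<\mu$, with coordinate isometries $v_\alpha,w_\alpha,w'_\alpha:H\to\mathcal H$. For $\beta\in\Lambda$, define
$$
x^t_\beta:=\sum_nv_{\beta(n)}h_n+w_\beta(e^2-q_0^2)^{1/2}+t\,w'_\beta e\ \in\ \mathcal B(H,\mathcal H).
$$
Then $(x_\beta^t)^*x_\beta^t=(1+t^2)e^2$, and $v_\alpha^*x_\beta^t$ is either $0$ or some $h_n$. For $\beta\ne\gamma$, the sequences $\beta(\cdot)$ and $\gamma(\cdot)$ have only finitely many common terms, so $(x_\beta^t)^*x_\gamma^t\in A$. Consequently, the closed linear span $E^t$ of all $v_\alpha A$ and $x_\beta^tA$ is a full Hilbert $A$-module under $\la x,y\ra:=x^*y$. We identify $\CK(E^t)$ with the closed span $B^t$ of the operators $xy^*$ $(x,y\in E^t)$. Let $D$ be $s/t$ on the ranges of the $w'_\alpha$, and $1$ on the other summands. Then $DE^t=E^s$, which proves (a) and (b).

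For a $C^*$-algebra $B$ and a $C^*$-subalgebra $C$, define
$$
\rho(b):=\inf_{r\in\overline{CB}}\ \sup_{c\in C,\ \|c\|\le1}\|c(b-r)\|\quad(b\in B),\qquad\Gamma(B,C):=\sup_{\|b\|\le1}\rho(b),
$$
where $\overline{CB}$ denotes the closed linear span. The function $\rho$ is a seminorm dominated by the norm, and $\Gamma(B,C)$ is an isomorphism invariant of the pair.

Let $E^t_\alpha$ be the closed span of the $v_\gamma A$ and $x_\gamma^tA$ with $\gamma<\alpha$, and let $B^t_\alpha$ be the closed span of $E^t_\alpha(E^t_\alpha)^*$. We claim that
\begin{equation}\label{eq:Gamma}
\Gamma(B^t,B^t_\beta)=(1+t^2)^{-1/2}\qquad(\beta\in\Lambda).
\end{equation}
To prove this, drop the superscript $t$, and let $P_\alpha$ be the projection of $\mathcal H$ onto the summands with index below $\alpha$. The space $R:=\overline{B_\beta B}$ is the closed span of $E_\beta E^*$. The elements $r\in R$ with $r=P_\alpha r$ for some $\alpha<\beta$ are dense in $R$.

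Consider $b:=(1+t^2)^{-1/2}x_\beta v_0^*\in B$, which has norm one, and the contractions $c_n:=v_{\beta(n)}h_n^2v_{\beta(n)}^*\in B_\beta$. We have $\|c_nb\|=(1+t^2)^{-1/2}$ for all $n$, while $c_nr\to0$ for each $r\in R$. This gives the inequality $\ge$ in \eqref{eq:Gamma}.

For the reverse inequality, it suffices to estimate $\rho$ on the finite sums
$$
b=\sum_\alpha v_\alpha y_\alpha^*+\sum_\gamma x_\gamma z_\gamma^*\qquad(y_\alpha,z_\gamma\in E),
$$
as these are dense in $B$. Put $z:=z_\beta$. If $\gamma<\beta$, then $P_\beta x_\gamma=x_\gamma$. If $\gamma>\beta$, then $P_\beta x_\gamma$ is a finite sum of terms $v_{\gamma(n)}h_n$. Therefore
$$
P_\beta b=r_0+\sum_nv_{\beta(n)}h_nz^*,
$$
where $r_0\in R$ and $r_0=P_\alpha r_0$ for some $\alpha<\beta$. Choose $N$ with $\beta(N)\ge\alpha$, and put $r:=r_0+\sum_{n\le N}v_{\beta(n)}h_nz^*\in R$. Every $c\in B_\beta$ satisfies $c=cP_\beta$, so
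$$
\rho(b)\le\|P_\beta(b-r)\|=\|q_Nz^*\| .
$$
On the other hand, $v_{\beta(n)}^*b=h_nz^*$ for $n>N$, and $(w'_\beta)^*b=tez^*$. Thus
$$
b^*b\ \ge\ zq_N^2z^*+t^2ze^2z^*\ \ge\ (1+t^2)\,zq_N^2z^* .
$$
Hence $\rho(b)\le(1+t^2)^{-1/2}\|b\|$, and \eqref{eq:Gamma} follows.

Finally, let $\sigma:B^t\to B^s$ be an isomorphism. Each $B^t_\alpha$ has density character less than $\mu$. By regularity of $\mu$, every subset of $B^t$ with density character less than $\mu$ lies in some $B^t_\alpha$, and the same holds for $B^s$. So we can choose $\alpha_1<\alpha_2<\cdots$ with
$$
\sigma(B^t_{\alpha_n})\subseteq B^s_{\alpha_{n+1}}\qquad\text{and}\qquad\sigma^{-1}(B^s_{\alpha_n})\subseteq B^t_{\alpha_{n+1}} .
$$
The supremum $\beta$ of the $\alpha_n$ lies in $\Lambda$. Since $B^t_\beta$ is the closure of $\bigcup_nB^t_{\alpha_n}$, and likewise for $s$, we get $\sigma(B^t_\beta)=B^s_\beta$. Now \eqref{eq:Gamma} forces $s=t$.
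\end{proof}

In particular, every Morita equivalence class of $C^*$-algebras not of compact type contains a path of pairwise non-isomorphic algebras which is continuous in the Kadison--Kastler metric. Any two algebras on this path are completely order isomorphic, via $b\mapsto DbD$. So the phenomenon found by Choi and Christensen \cite{CC} occurs in each such class.

\begin{corollary}\label{cor:all}
The following conditions on a $C^*$-algebra $A$ are equivalent.
\begin{enumerate}
\item $A$ is of compact type.
\item $\dist(\Phi,\CO(E,F))^2\le2\delta(\Phi)$ for every module map $\Phi:E\to F$ of finite defect between Hilbert $A$-modules.
\item Stability holds for the class of all Hilbert $A$-modules.
\item Hilbert $A$-modules that are isomorphic as Banach $A$-modules are isomorphic as Hilbert modules.
\item For some $\varepsilon\in(0,1)$, any two Hilbert $A$-modules related by an $\varepsilon$-orthogonality preserving bijective module map are isomorphic.
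\end{enumerate}
\end{corollary}
\begin{proof}
Assume (1). A bounded module map $\Phi$ is then a bounded family of Hilbert space operators $\Phi_\pi$, with polar decompositions $\Phi_\pi=V_\pi|\Phi_\pi|$. Whenever $m(\pi)>0$, the operator $V_\pi$ is an isometry. So the family $m(\pi)^{1/2}V_\pi$ defines an element $\Psi$ of $\CO(E,F)$, and
$$
\|\Phi-\Psi\|^2\le\sup_\pi\big(M(\pi)^{1/2}-m(\pi)^{1/2}\big)^2\le2\delta(\Phi).
$$
This proves (2). If $\Phi$ is invertible, the $V_\pi$ are unitaries, which proves (4). By Lemma \ref{lem:auto} and the open mapping theorem, (2) implies (3) and (4) implies (5).

Suppose that (1) fails, and let $s\to1$ with $s\ne1$. The bijections $\Phi:E^1\to E^s$ of Theorem \ref{thm:path} satisfy $\|\Phi^{\pm1}\|\to1$, and are $\varepsilon$-orthogonality preserving with $\varepsilon\to0$. Since $E^1$ and $E^s$ are not isomorphic, (5) fails. For the same reason $\CO(E^1,E^s)$ contains no bijection, so $\dist(\Phi,\CO(E^1,E^s))\ge\|\Phi^{-1}\|^{-1}$. Hence (3) fails too.
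\end{proof}

\end{document}
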